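# Opportunity-Sensitive Social Welfare without Continuity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wienand, Magdalou, Nock and Hufe (2026) characterize a one-parameter family $V_\theta$ of social welfare functions for a planner who is averse to inequality of opportunity and has continuous preferences. We determine what their axioms imply when continuity is withdrawn. With three or more types, the planner follows every strict comparison made by $V_\theta$, for some $\theta\in[0,\infty]$. When populations vary, we identify all Borel measurable preferences that satisfy the axioms and evaluate each type by expected utility. They are exactly the lexicographic rules that consult $V_{\theta_1},\pm V_{\theta_2},\pm V_{\theta_3},\dots$ along a sequence of real parameters, differentiate in $\theta$ whenever a parameter recurs, and may end with a leximin or leximax comparison. The sequence is unique. This classification fails without measurability, and it fails for every fixed number of three or more types.

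## 1. Introduction

A planner who cares about equality of opportunity must decide how much priority to give to people born into unfavorable circumstances. Wienand, Magdalou, Nock and Hufe (2026), henceforth WMNH, reduce this decision to one number. Their main result (Theorem 2) shows that a continuous ordering satisfies five normative axioms if and only if it is represented by

$$V_{\theta,u}(f,q)=-\frac1\theta\ln\Big(\sum_{s}q(s)e^{-\theta U(\pi_s)}\Big),\qquad 0\le\theta<\infty .$$

Here $q(s)$ is the population share of type $s$, $U(\pi_s)$ is its expected utility, and $V_{0,u}$ is average expected utility.

Continuity has ethical content in this result. It excludes leximin, which satisfies all five axioms, although $\theta\to\infty$ is a benchmark in the empirical work of WMNH. It also forbids any secondary concern when two societies tie on the primary one. In this paper, we find the planners that continuity excludes.

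To fix ideas, let $u=\ln$ and consider three equally large types with sure incomes $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$. These societies tie under $V_{1,u}$. A planner may break the tie by $V_{0,u}$ and choose the third, or by $V_{2,u}$ and choose the first. Both planners satisfy the five axioms. The question is which other ways of breaking ties do so.

**Theoretical foundations.** Theorem 1 concerns a fixed set of at least three types and assumes neither continuity nor measurability. It shows that the planner refines some $V_{\theta,u}$, with $\theta=\infty$ allowed. If the preference has any real-valued representation, then $V_{\theta,u}$ represents it. The characterization of WMNH follows as a special case.

Theorem 2, our main result, settles the ties when populations vary. The planner works through a list $\theta_1,\theta_2,\dots$, and the first criterion that separates two societies decides. Once $\theta_1>0$, the later parameters and their signs are unrestricted. Yet no criterion can appear other than $V_{\theta,u}$, its derivatives in $\theta$, leximin and leximax. The regularity conditions that we retain all follow from the assumptions of WMNH.

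**Related literature.** Under continuity, the exponential form goes back to Nagumo (1930) for means, Blackorby and Donaldson (1982) for welfare orderings, and Strzalecki (2011) for choice under ambiguity. The minimum appears as a limiting case in Fodor and Marichal (1997) and Kupper and Schachermayer (2009). Mu, Pomatto, Strack and Tamuz (2024) and Whitmeyer (2026) obtain mixtures of such criteria from invariance to background risk. Kiss and Shulman (2026) remove continuity from the characterization of strictly increasing quasi-arithmetic means. These results concern real-valued evaluations, so lexicographic tie-breaking does not arise in them.

The closest result for discontinuous orderings is that of Deschamps and Gevers (1978). Assuming invariance to common changes in both the origin and the scale of utility, they obtain leximin, leximax, or utilitarianism with unspecified ties. Here there is no scale invariance, and changes of origin are confined to a bounded interval. The scale invariance is what eliminates every finite $\theta\neq0$ in their setting.

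Wang (2022, Theorem 4.3) classifies the shift-invariant orders on integer Laurent polynomials, which is the analogue of our problem for utilities on an integer grid. As in that work, we read off a parameter by comparing an element with its shifts. With real utilities there are further, non-measurable solutions, and much of our proof is devoted to showing that measurability removes them. We also borrow weak representations from Roberts (1980), non-Archimedean expected utility from Hausner (1954), and the comparison of intervals from Krantz et al. (1971).

**Outline.** Sections 2 and 3 give the framework and the axioms. Sections 4 and 5 state the representation theorems. Section 6 examines their limits, and Section 7 concludes. Proofs are in Appendix A.

## 2. Setup

We use the framework of WMNH. Incomes lie in a compact interval $\mathcal Y\subset(0,\infty)$, and $\Delta(\mathcal Y)$ is the set of finitely supported distributions, with the weak topology. A finite population $\mathcal N$ is partitioned into a set $\mathcal S$ of *types*, with shares $q(s)=|s|/|\mathcal N|$.

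An *opportunity profile* is an element $f=(\pi_s)_{s\in\mathcal S}$ of $\mathcal F_{\mathcal S}=\Delta(\mathcal Y)^{\mathcal S}$, and a *society* is a pair $(f,q)$. The *equal-opportunity profile* $f_\pi$ gives $\pi$ to every type. The profile $(f_{-s},\pi)$ is $f$ with $\pi_s$ replaced by $\pi$.

For $u:\mathcal Y\to\mathbb R$, let $U(\pi)=\sum_y\pi(y)u(y)$. The formula in the introduction defines $V_{\theta,u}$ for all real $\theta$, and it is analytic in $\theta$. We also set
$$V_{+\infty,u}=\min_sU(\pi_s),\qquad V_{-\infty,u}=\max_sU(\pi_s).$$

*Leximin* compares two distributions of $U(\pi_s)$ at the lowest utility level where their population shares differ, and prefers the smaller share. *Leximax* looks at the highest such level and prefers the larger share.

## 3. Social planner's preferences

For now, fix $\mathcal S$ with uniform shares and omit $q$. Let $\succcurlyeq$ be a weak order on $\mathcal F_{\mathcal S}$ that is non-degenerate, meaning that some comparison is strict. We write $\pi\succcurlyeq\pi'$ for $f_\pi\succcurlyeq f_{\pi'}$. The following axioms are those of WMNH. They apply to all profiles, distributions and types, and to all $\alpha\in(0,1)$.

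**A1 (Strict Pareto).** If $\pi_s\succcurlyeq\pi'_s$ for every $s$, then $f\succcurlyeq f'$, strictly so if $\pi_s\succ\pi'_s$ for some $s$.

**A2 (Independence to common type-specific distributions).** The ranking of $(f_{-s},\pi)$ and $(f'_{-s},\pi)$ does not depend on $\pi$.

**A3 (Anonymity).** A profile is indifferent to each of its permutations.

**A4 (Inequality of opportunity aversion).** Replacing both $\pi_s$ and $\pi_{s'}$ by $\frac12(\pi_s+\pi_{s'})$ is a weak improvement.

**A5 (Independence to common equal opportunities).** If $\pi\succcurlyeq\pi'$, then $\alpha\pi+(1-\alpha)\pi''\succcurlyeq\alpha\pi'+(1-\alpha)\pi''$.

**A5′ (Strong independence to common equal opportunities).** The ranking of $\alpha f+(1-\alpha)f_\pi$ and $\alpha f'+(1-\alpha)f_\pi$ does not depend on $\pi$.

As WMNH note, A5′ implies A5 for continuous preferences. We list both. In place of continuity, Theorem 1 uses the first of the next conditions, and Theorem 2 uses the other two.

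**R1 (Boundedness).** There are $\pi^+,\pi^-$ such that $\pi^+\succcurlyeq\pi\succcurlyeq\pi^-$ for all $\pi$.

**R2 (Continuity among equal opportunities).** For every $\pi'$, the sets $\{\pi:\pi\succcurlyeq\pi'\}$ and $\{\pi:\pi'\succcurlyeq\pi\}$ are closed.

**R3 (Measurability).** The set $\{(f,f'):f\succcurlyeq f'\}$ is Borel.

Conditions R1 and R2 say nothing about profiles with unequal opportunities. Given the independence axioms, R2 means that equal-opportunity profiles are ranked by expected utility with a continuous $u$, and so it implies R1. Continuity of $\succcurlyeq$ implies R2 and R3.

## 4. Representation with a uniform type distribution

**Theorem 1.** *Let $|\mathcal S|\ge3$, and let $\succcurlyeq$ satisfy A2, A3, A5, A5′ and R1. Then A1 holds, and there are a non-constant $u$ and $\theta\in[-\infty,+\infty]$ such that*
$$V_{\theta,u}(f)>V_{\theta,u}(f')\ \Longrightarrow\ f\succ f'. \tag{1}$$
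*Moreover:*

1. *If A4 holds, then $\theta\in[0,+\infty]$.*
2. *If R2 holds, then $u$ is continuous, and $\succcurlyeq$ is leximin when $\theta=+\infty$ and leximax when $\theta=-\infty$.*
3. *If some real-valued function represents $\succcurlyeq$, then $\theta$ is finite and $V_{\theta,u}$ represents $\succcurlyeq$.*

A continuous weak order on $\mathcal F_{\mathcal S}$ has a real-valued representation. The three statements therefore give the representation in Theorem 2 of WMNH, and show that its Pareto axiom is redundant. Continuity serves only to exclude leximin and to turn ties in $V_{\theta,u}$ into indifference.

## 5. Representation on the extended domain

Let $\mathcal D$ be the set of all societies with finite populations drawn from a countably infinite set of individuals. Their shares are rational. WMNH reach irrational shares through continuity in $q$, which we do not assume.

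Let $\succcurlyeq^\star$ be a non-degenerate weak order on $\mathcal D$. Its *local preferences* are its restrictions to the profiles on each uniform partition. This convention is the consistency axiom A6 of WMNH. Their two other axioms for this domain are as follows.

**A7 (Principle of populations).** Two societies are indifferent if their types can be matched so that matched types have the same income distribution and their sizes differ by a common integer factor.

**A8 (Invariance to type-split).** Dividing a type into two types that inherit its income distribution gives an indifferent society.

**Definition 1.** An *aversion list* is a non-empty sequence, finite or infinite, of pairs $(\theta_j,\varepsilon_j)\in[-\infty,+\infty]\times\{-1,+1\}$. We require that $\varepsilon_1=+1$ and that an infinite $\theta_j$ occur only as a last entry. Let $r_j$ be the number of indices $i<j$ with $\theta_i=\theta_j$.

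Given $u$ and two societies, put $\Gamma(\theta)=V_{\theta,u}(f,q)-V_{\theta,u}(f',q')$. The *$j$-th verdict* is
$$\varepsilon_j\operatorname{sign}\Gamma^{(r_j)}(\theta_j)\quad\text{if }\theta_j\in\mathbb R,\qquad\quad \varepsilon_j\lim_{\theta\to\theta_j}\operatorname{sign}\Gamma(\theta)\quad\text{if }\theta_j=\pm\infty .$$
The *rule generated by $u$ and the list* strictly prefers $(f,q)$ if the first non-zero verdict is positive, and $(f',q')$ if it is negative. It is indifferent if all verdicts are zero.

The limiting signs at $+\infty$ and $-\infty$ are the leximin and leximax comparisons, as shown in the appendix.

**Theorem 2.** *The following statements are equivalent:*

1. *The relation $\succcurlyeq^\star$ satisfies A7 and A8, and its local preferences satisfy A2, A3, A5, A5′, R2 and R3.*
2. *The relation $\succcurlyeq^\star$ is generated by a continuous, non-constant $u$ and an aversion list.*

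*The representation is unique up to replacing $u$ by $au+b$ and every $\theta_j$ by $\theta_j/a$, with $a>0$. Every such rule satisfies A1. It satisfies A4 if and only if one of the following holds:*

- *$\theta_1>0$;*
- *$\theta_1=0$ and the list has one entry;*
- *$\theta_1=0$, $\theta_2\ge0$ and $\varepsilon_2=+1$;*
- *$\theta_1=0$, $\theta_2<0$ and $\varepsilon_2=-1$.*

The planners of WMNH are the lists with a single entry $\theta_1\in[0,\infty)$. Leximin is the list with the single entry $\theta_1=+\infty$.

Repeated entries have a direct interpretation. WMNH attach to $V_{\theta,u}$ the normative weights $p^\star(s)\propto q(s)e^{-\theta U(\pi_s)}$. Differentiation gives $\partial_\theta V_{\theta,u}=-\theta^{-2}D_{KL}(p^\star\|q)$, where $D_{KL}$ is the Kullback–Leibler divergence. A planner with $\theta_2=\theta_1>0$ and $\varepsilon_2=+1$ thus breaks ties in favor of the society whose normative weights are closer to its demographic weights.

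## 6. Properties

The next three results show that Theorem 2 needs variable populations and both of its regularity conditions.

**Property 1.** *For every fixed $|\mathcal S|\ge3$, some preference satisfies A1–A5, A5′ and R1–R3 but is not the restriction of a rule generated by an aversion list.*

**Property 2.** *Theorem 2 fails without R3, even if A1 and A4 are imposed.*

**Property 3.** *Theorem 2 fails if R2 is replaced by R1, even if A1 and A4 are imposed.*

## 7. Conclusion

The exponential form of opportunity-sensitive welfare does not depend on continuous trade-offs between types. With three types, the other axioms already impose it on the planner's first criterion, with absolute priority to the worst-off as a limiting case. With variable populations and measurable preferences, they impose it, or one of its derivatives or limits, on every later criterion as well.

For a fixed number of types we determine only the first criterion. Property 1 shows that a complete list need not exist there. We leave open how many initial entries are forced.

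## Appendix A. Proofs

Let $K=[-1,1]$ and $K^\circ=(-1,1)$. Under R1, define $\pi^x=\frac{1+x}2\pi^++\frac{1-x}2\pi^-$ for $x\in K$. We identify a vector $x\in K^n$ with the profile $(\pi^{x_1},\dots,\pi^{x_n})$. For a scalar $t$, the vector $x+t$ has coordinates $x_i+t$.

**Lemma 1.** *Assume A2, A3, A5, A5′ and R1, with $|\mathcal S|=n$. Then A1 holds, and $U(\pi)=\sup\{x\in K:\pi\succcurlyeq\pi^x\}$ is an expected utility with $U(\pi^x)=x$. The order on $K^n$ is strictly increasing, symmetric and independent of common coordinates. It also satisfies*
$$x\succcurlyeq y\iff x+t\succcurlyeq y+t \tag{2}$$
*whenever all four vectors lie in $K^n$. Under R2, $U$ is continuous and $\pi\sim\pi^{U(\pi)}$.*

**Proof.** By A2 and A3, changes affecting one type are ranked by a single weak order on $\Delta(\mathcal Y)$. Changing types one at a time shows that this is the order on equal-opportunity profiles and that A1 holds.

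Next, mixing preserves strict preference. Suppose that $\alpha\pi+(1-\alpha)\rho\sim\alpha\pi'+(1-\alpha)\rho$. By A5, this persists with $\alpha$ replaced by $1/p$, for an integer $p>1/\alpha$. By A5′, it then holds for every $\rho$. Taking $\rho=(j\pi+(p-1-j)\pi')/(p-1)$ for $j=0,\dots,p-1$ gives a chain of indifferences from $\pi'$ to $\pi$.

Non-degeneracy and A1 give $\pi^+\succ\pi^-$, so $\pi^x$ is strictly increasing in $x$. For $\eta>0$ we have
$$\pi^{\max\{U(\pi)-\eta,-1\}}\preccurlyeq\pi\preccurlyeq\pi^{\min\{U(\pi)+\eta,1\}}. \tag{3}$$
Mixing these bounds and letting $\eta\to0$ shows that $U$ is affine. Hence it is the expectation of $u(y)=U(\delta_y)$.

For (2), it suffices to treat $0<t<2$. Put $\alpha=1-t/2$ and $a=(x+t/2)/\alpha\in K^n$. Then $x=\alpha a-(1-\alpha)$ and $x+t=\alpha a+(1-\alpha)$. Decompose $y$ in the same way and apply A5′.

Under R2, letting $\eta\to0$ in (3) gives $\pi\sim\pi^{U(\pi)}$. The sets $\{U\ge x\}$ and $\{U\le x\}$ are then closed. ∎

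**Proof of Theorem 1.** Take $U$ from Lemma 1. Vectors of a common length $l\le n$ are ranked by appending common coordinates, and this ranking has the same properties. Define
$$W_l(x)=\sup\{c\in K:x\succcurlyeq(c,\dots,c)\}\in[\min x,\max x].$$
Then $x\succcurlyeq y$ implies $W_l(x)\ge W_l(y)$, and (2) gives $W_l(x+t)=W_l(x)+t$. Together with monotonicity, this makes $W_l$ continuous on $(K^\circ)^l$. In Steps 1–3 we show that $W_n=V_\theta$ on $(K^\circ)^n$ for some $\theta$, where $V_\theta$ is regarded as a function of the utility vector.

*Step 1: comparing intervals.* Here an interval is a non-degenerate closed subinterval of $K^\circ$. Write $[a,b]\succcurlyeq[c,d]$ if $(b,c)\succcurlyeq(a,d)$. This relation is complete, monotone under inclusion, and invariant under common translations.

It is transitive: if also $[c,d]\succcurlyeq[g,h]$, then
$$(b,c,g)\succcurlyeq(a,d,g)\succcurlyeq(a,c,h),$$
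and we cancel $c$. It respects concatenation: if $[a,b]\succcurlyeq[c,d]$ and $[b,b']\succcurlyeq[d,d']$, then
$$(b',b,c)\succcurlyeq(b',a,d)\succcurlyeq(b,a,d'),$$
and cancelling $b$ gives $[a,b']\succcurlyeq[c,d']$.

An interval is *around* a point if it contains that point in its interior. Say that $y$ is *negligible at* $z$ if some interval around $y$ is strictly below every interval around $z$. Both this relation and its negation are transitive. Since intervals can be shrunk and translated, the relation depends only on $y-z$. Let $H\subset(-2,2)$ be the set of differences for which it holds. This set is open and does not contain $0$.

*Step 2: the case $H\ne\varnothing$.* Suppose that $H$ contains a positive number. Transitivity of the negation shows that $d\in H$ implies $d/j\in H$ for all integers $j\ge1$. As $H$ is open, it contains all small positive numbers. By transitivity, it contains $(0,2)$.

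Fix $x<a<b$ in $K^\circ$. Each $y\in[a,b]$ is negligible at $x$. Using small translations, some interval around $y$ is therefore below every subinterval of $[x,x+\eta]$, for some $\eta>0$. By compactness, $[a,b]$ splits into finitely many pieces with this property, for a common $\eta\le a-x$. Split $[x,x+\eta]$ into equally many pieces and concatenate. This gives $[a,b]\preccurlyeq[x,x+\eta]\preccurlyeq[x,a]$, that is,
$$(x,b)\preccurlyeq(a,a).$$
The last comparison also holds for $b\le a$, by monotonicity. Apply it $n-1$ times, starting from the lowest coordinate of a vector and raising that coordinate by an arbitrarily small amount each time. We obtain $W_n=\min$ on $(K^\circ)^n$.

If $H$ contains a negative number, apply this argument to the order that ranks $x$ above $y$ when $-y\succcurlyeq-x$. It gives $W_n=\max$.

*Step 3: the case $H=\varnothing$.* Now, for each interval $B$ and each $z\in K^\circ$, we have $B\succcurlyeq[z,z+\eta]$ for small $\eta>0$. Let $y<y'$ in $K^\circ$ and $z\in(K^\circ)^{n-1}$. Split $[y,y']$ into $n$ pieces. Starting from the top, trade $n-1$ of them for small gains in the coordinates of $z$. This gives $(y',z)\succcurlyeq(y+\eta,z+\eta)$ for some $\eta>0$. Hence $W_n$ is strictly increasing.

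For $x\in(K^\circ)^{n-1}$ and $c=W_{n-1}(x)$, the vector $x$ is ranked between the constant vectors $c-\eta$ and $c+\eta$. By continuity, $W_n(x,z)=W_n(c,\dots,c,z)$ for every $z\in K^\circ$. The right side is strictly increasing in $c$. Thus the order represented by $W_n$ is independent of common coordinates, as well as continuous, symmetric and strictly increasing.

By Debreu (1960), such an order on a product of at least three intervals has a representation $\sum_i\phi(x_i)$, with $\phi$ continuous and unique up to increasing affine transformations. Translation invariance gives $\phi(x+t)=a(t)\phi(x)+b(t)$. The continuous, strictly increasing solutions on an interval are affine transformations of $x$ or of $e^{-\theta x}$ (Aczél, 2005). Hence $W_n=V_\theta$ for some real $\theta$.

*Step 4: conclusion.* Call $x\in K^n$ *movable* if $\max x-\min x<2$. By translation, $W_n=V_\theta$ on movable vectors. Suppose $V_{\theta,u}(f)>V_{\theta,u}(f')$. Apply the lower bound in (3) to $f$ and the upper bound to $f'$. For small $\eta$, this gives movable $x,y$ with $f\succcurlyeq x$, $y\succcurlyeq f'$ and $V_\theta(x)>V_\theta(y)$. Thus $x\succ y$, which proves (1).

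If $\theta<0$, then (1) gives $(-1,1,0,\dots,0)\succ(0,\dots,0)$, contrary to A4. This proves statement 1.

Under R2, each profile is indifferent to its utility vector. Let $\theta=+\infty$, and sort two vectors that are not permutations of each other. Replace their common initial coordinates by $1$, which does not affect the ranking. Their minima now differ, and (1) gives the leximin ranking. The case $\theta=-\infty$ is symmetric. This proves statement 2.

Finally, suppose that a real-valued function represents $\succcurlyeq$. If $\pi\not\sim\pi^{U(\pi)}$, mix both equally with $\pi^x$, for $x\in K$. This gives uncountably many strictly ranked pairs, each at its own level of $U$. Their welfare values bound uncountably many disjoint open intervals, which is impossible. So every profile is indifferent to its utility vector.

Likewise, a movable $x$ is indifferent to the constant vector $V_\theta(x)$. Otherwise the translates of this pair would give uncountably many disjoint intervals, by (1) and (2). With A1, this excludes $\theta=\pm\infty$. Now let $a=V_\theta(-1,0)$ and $b=V_\theta(-1,1)$. Omitting $n-3$ zero coordinates, we get $(-1,0,0)\sim(a,0,a)$, and hence
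$$(-1,1,0)\sim(a,1,a)\sim(b,b,0).$$
So $(-1,1)\sim(b,b)$. Replacing such pairs turns any vector into an indifferent movable vector with the same $V_\theta$. This proves statement 3. ∎

**Preliminaries for Theorem 2.** Assume statement 1 of Theorem 2. By A7 and A8, any two societies are indifferent to two profiles on a common uniform partition, and all local preferences rank equal-opportunity profiles alike. By Lemma 1, it suffices to describe the orders on the cubes $K^n$, $n\ge1$.

The ranking of $x,y\in K^n$ is that of their $r$-fold replicas. Replacing one block at a time shows, by A2 and A3, that it is also the ranking of $(x,w)$ and $(y,w)$ for any $w\in K^{n(r-1)}$. For $z\in K^l$, apply this both to $x,y$ and to $(x,z),(y,z)$, with total length $n(n+l)$. It follows that appending $z$ does not change the ranking. The ranking therefore depends only on $[x]-[y]$, where $[x]=\sum_i\delta_{x_i}$.

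Let $\mathcal M$ be the group of finitely supported, integer-valued measures on $K$ with total mass zero. Write $[x]-[y]\succcurlyeq0$ if $x\succcurlyeq y$, and $m\succcurlyeq m'$ if $m-m'\succcurlyeq0$. Concatenating vectors shows that this is a weak order compatible with addition.

By (2), this order is invariant under the translations $\tau_t\delta_x=\delta_{x+t}$. We apply these only when supports remain in $K$. By R3, comparing measures made of a fixed number of signed unit atoms, whose locations depend continuously on a parameter, defines a Borel set of parameters.

We use the following notation:

- $\langle m,\varphi\rangle=\sum_xm(x)\varphi(x)$ and $\|m\|=\sum_x|m(x)|$.
- The *sign* of $m$ is its ranking against $0$, and $|m|$ is the better of $m$ and $-m$.
- $m\lesssim m'$ means that $|m|\preccurlyeq p|m'|$ for some integer $p\ge1$. Its negation is written $m'\ll m$.
- $m\asymp m'$ means that $m\lesssim m'\lesssim m$.

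Given $k\ge0$ real numbers $\theta_1,\dots,\theta_k$, with $r_j$ as in Definition 1, put
$$\varphi_j(x)=\int_0^x(-s)^{r_j}e^{-\theta_js}\,ds,\qquad E_k=\operatorname{span}(1,\varphi_1,\dots,\varphi_k).$$
Then $E_k$ is the solution space of $\partial(\partial+\theta_1)\cdots(\partial+\theta_k)\varphi=0$. It has dimension $k+1$ and is translation invariant. Let $J_k$ be the subgroup of $\mathcal M$ that annihilates $E_k$. It will consist of the comparisons left tied by the first $k$ verdicts.

In Lemmas 2–5, we fix these numbers and write $E=E_k$, $J=J_k$ and $\Phi=(\varphi_1,\dots,\varphi_k)$. We denote by $\mathcal M(A)$ and $J(A)$ the elements supported in $A$.

**Lemma 2.** *Let $A\subset K$ be a non-empty open interval.*

*(a) There are a ball $\Omega\subset\mathbb R^k$ around $0$ and a continuous $w:\Omega\to A^k$ such that $c(v)=[w(v)]-[w(0)]$ satisfies $\langle c(v),\Phi\rangle=v$. In particular, $m\mapsto\langle m,\Phi\rangle$ maps $\mathcal M(A)$ onto $\mathbb R^k$.*

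*(b) A bounded function on $A$ that is annihilated by $J(A)$ is the restriction of an element of $E$.*

*(c) For $\rho>0$, every non-zero $m\in J$ is a finite sum of elements of $J$ whose supports have diameter less than $\rho$. The first can be chosen to have the same lowest atom as $m$, in location and mass, with the others supported strictly to the right of that atom.*

**Proof.** (a) The functions $\varphi_j'$ are linearly independent on $A$. So there are $k$ points of $A$ at which the vectors $\Phi'$ are independent. Apply the inverse function theorem to $w\mapsto\sum_i\Phi(w_i)$. The image of $\mathcal M(A)$ is a subgroup containing a ball, so it is $\mathbb R^k$.

(b) For such a function $\psi$, part (a) gives an additive $T:\mathbb R^k\to\mathbb R$ with $\langle m,\psi\rangle=T\langle m,\Phi\rangle$ on $\mathcal M(A)$. Since $T(v)=\langle c(v),\psi\rangle$ is bounded on $\Omega$, the map $T$ is linear. Now take $m=\delta_x-\delta_y$.

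(c) Let $a$ be the lowest point of the support, and suppose its diameter is at least $\rho$. Restrict $m$ to $[a,a+\rho/3]$. By (a), we can add an integer-valued measure on $(a+\rho/3,a+2\rho/3)$ to obtain an element $m_1\in J$. Repeat with $m-m_1$. ∎

The next lemma finds one comparison that bounds all generic nearby comparisons, whatever the population size. It uses three standard facts. A non-meager Borel set is comeager in some non-empty open set. By the Kuratowski–Ulam theorem, a Borel subset of a product of Polish spaces is meager if and only if comeager many of its sections are meager (see Kechris, 1995, for both). By the Steinitz lemma, finitely many vectors in $\mathbb R^k$ with norm at most $\delta$ and sum zero can be ordered so that all partial sums have norm at most $k\delta$ (Grinberg and Sevast'yanov, 1980).

**Lemma 3.** *Let $I=(-\frac1{10},\frac1{10})$. There are $m_0\in J(I)$ with $m_0\succcurlyeq0$, a non-empty open interval $A\subset I$, and a comeager subset $G$ of $A$, such that*
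$$|m|\preccurlyeq\|m\|\,m_0\qquad\text{for all }m\in J(G). \tag{4}$$

**Proof.** Take $c$ from Lemma 2(a), applied to $I$. For $(x,v)$ in a small neighborhood $X$ of $(0,0)$, define
$$e(x,v)=\delta_x-\delta_0+c(v-\Phi(x))-c(v)\in J(I).$$
The Borel set $\{(\xi,\xi')\in X^2:|e(\xi)|\preccurlyeq|e(\xi')|\}$ and its transpose cover $X^2$. It is therefore non-meager, and has a non-meager section at some $\xi'$. Put $m_0=|e(\xi')|$.

The set $Z=\{\xi:|e(\xi)|\preccurlyeq m_0\}$ is comeager in a product $A\times B$ of an open interval and an open ball. Shrink $A$ so that $k\operatorname{diam}\Phi(A)$ is less than half the radius of $B$. Let $G$ be the set of $x\in A$ whose section $Z_x$ is comeager in $B$. Then $G$ is comeager in $A$.

Write a non-zero $m\in J(G)$ as $\sum_{i=1}^p(\delta_{x_{i+1}}-\delta_{y_i})$, with indices modulo $p$, all points in $G$, and $2p=\|m\|$. The vectors $d_i=\Phi(x_{i+1})-\Phi(y_i)$ sum to zero. Order the pairs by the Steinitz lemma and set $v_{i+1}=v_i+d_i$. If $v_1$ is near the center of $B$, all $v_i$ lie in $B$. Avoiding a meager set of choices of $v_1$, we also have $v_i\in Z_{x_i}\cap Z_{y_i}$ for all $i$.

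Since $v_{i+1}-\Phi(x_{i+1})=v_i-\Phi(y_i)$, the terms involving $c$ cancel in the following sum, and
$$m=\sum_{i=1}^p\big(e(x_i,v_i)-e(y_i,v_i)\big).$$
Each of these $2p$ terms lies between $-m_0$ and $m_0$. ∎

Fix $m_0$, $A$ and $G$. Call $m\in J$ *short* if the diameter of its support is less than the length $|A|$ of $A$. For a short $m$, the shifts $s$ with $\tau_sm\in J(A)$ form a non-empty open interval. Those with $\tau_sm\in J(G)$ are dense in it, since $m$ has finitely many atoms.

**Lemma 4.** *Let $m\in J(I)$ with $m\not\sim0$. Exactly one of the following holds:*

- *$m$ is* flat: *$\tau_sm\asymp\tau_tm$ for all admissible $s,t$;*
- *$m$ is* left-heavy: *$\tau_tm\ll\tau_sm$ whenever $s<t$;*
- *$m$ is* right-heavy: *$\tau_sm\ll\tau_tm$ whenever $s<t$.*

**Proof.** The admissible shifts form a closed interval of some length $\ell>0$. Which of the three relations holds between $\tau_sm$ and $\tau_{s+d}m$ depends only on $d$. This partitions $(0,\ell]$ into three Borel sets. By transitivity, each is closed under addition within $(0,\ell]$. In particular, $d/j$ and $d$ lie in the same set for every integer $j\ge1$.

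One of the sets is comeager in an interval $(a,b)\subset(0,\ell/2)$. It then contains $(2a,2b)$. Dividing by integers shows that it contains all small positive numbers, and hence all of $(0,\ell]$. ∎

We can now identify the next verdict.

**Lemma 5.** *One of the following holds:*

1. *Every $m\in J$ satisfies $m\sim0$.*
2. *For some $\varepsilon=\pm1$, the sign of every non-zero $m\in J$ is $\varepsilon$ times the sign of the mass of its lowest atom; or the same statement holds with the highest atom.*
3. *For some $\theta_{k+1}\in\mathbb R$ and $\varepsilon=\pm1$, every $m\in J$ with $\varepsilon\langle m,\varphi_{k+1}\rangle>0$ satisfies $m\succ0$.*

**Proof.** If $m_0\sim0$, then (4) and translation show that every short element is indifferent to $0$. Lemma 2(c) gives alternative 1. Assume from now on that $m_0\succ0$.

*Case 1: $m_0$ is left-heavy.* Take a non-zero $m\in J(A)$. Let $a$ and $b$ be the lowest support points of $m$ and $m_0$. Their convolution can be written in two ways:
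$$g=\sum_xm(x)\,\tau_xm_0=\sum_ym_0(y)\,\tau_ym. \tag{5}$$
In the first sum, the term $x=a$ dominates. So $g$ has the sign of $m(a)$, and
$$m_0\ll\tau_{a-1/2}m_0\asymp\tau_{-1/2}\,g. \tag{6}$$
Since $g\not\sim0$, the second sum shows that $m\not\sim0$.

Choose $s$ near $0$ with $\tau_sm\in J(G)$. If $m$ were flat or right-heavy, the second sum and (4) would give $\tau_{-1/2}\,g\lesssim\tau_sm\lesssim m_0$, contrary to (6). Hence $m$ is left-heavy, and the term $y=b$ dominates the second sum. Comparing signs in (5), we get
$$\operatorname{sign}m=\varepsilon\operatorname{sign}m(a),\qquad\varepsilon=\operatorname{sign}m_0(b).$$
By translation, this rule holds for every non-zero short element.

Now let $\rho=|A|/2$. Take non-zero $m,m'\in J$ with support diameters below $\rho$ and lowest support points $a<a'$. If $a'-a<\rho$, then $m+pm'$ is short and has the same lowest atom as $m$, for every integer $p$. It therefore has the sign of $m$, and so $m'\ll m$. For larger $a'-a$, insert a chain of leftward translates of $m'$ to reach the same conclusion. Thus the first term dominates in the decomposition of Lemma 2(c), which proves alternative 2.

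*Case 2: $m_0$ is right-heavy.* The mirror image of Case 1 gives alternative 2 with the highest atom.

*Case 3: $m_0$ is flat.* We first show that $m\lesssim m_0$ for every $m\in J$. By Lemma 2(c), we may take $m$ short and non-zero. Choose $s$ with $\tau_sm\in J(G)$, so that $|s|<11/10$. Both $\tau_{s/2}m_0$ and $\tau_{-s/2}m_0$ are supported in $K$. By (4) and flatness, $\tau_sm\lesssim\tau_{s/2}m_0$. Translating back gives $m\lesssim\tau_{-s/2}m_0\asymp m_0$.

We can therefore measure elements of $J$ in units of $m_0$:
$$L(m)=\sup\{a/b:\ a\in\mathbb Z,\ b\in\mathbb Z_{\ge1},\ bm\succcurlyeq am_0\}.$$
This number is finite. Adding rational upper and lower bounds shows that $L$ is additive. It is weakly increasing, $L(m_0)=1$, and $L(m)>0$ implies $m\succ0$.

For $|t|\le1/2$, put $\chi(t)=L(\tau_tm_0)$, which is positive by flatness. Translating the bounds $am_0\preccurlyeq bm\preccurlyeq a'm_0$ gives $L(\tau_tm)=\chi(t)L(m)$. Thus $\ln\chi$ is Borel and additive wherever defined, and so it is linear. Splitting larger shifts into steps, we obtain $\theta\in\mathbb R$ with
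$$L(\tau_tm)=e^{-\theta t}L(m) \tag{7}$$
for all admissible $t$.

Every $m\in J(A)$ has arbitrarily small shifts in $J(G)$. By (4) and (7), $|L(m)|\le\|m\|$ on $J(A)$. Extend $L$ to the rational span of $J(A)$, then by continuity to its real span, and then by the Hahn–Banach theorem to $\ell^1(A)$. This gives a bounded function $\varphi$ on $A$ with $L(m)=\langle m,\varphi\rangle$ for $m\in J(A)$.

It remains to identify $\varphi$, which is not yet known to be measurable. Let $A'$ be the open middle third of $A$, and let $\eta=|A|/3$. For $0\le t\le\eta$, equation (7) and Lemma 2(b) show that $\varphi(\cdot+t)-e^{-\theta t}\varphi$ belongs to $E$ on $A'$. Put
$$\psi(x)=e^{\theta x}\varphi(x),\qquad\nabla_t\psi(x)=\psi(x+t)-\psi(x).$$
On $A'$, the functions $\nabla_t\psi$ form a uniformly bounded family in the finite-dimensional space $F=e^{\theta x}E$. They therefore have a common Lipschitz constant $\kappa$. For $x,x+s\in A'$ with $s>0$,
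$$|\nabla_s\psi(x+t)-\nabla_s\psi(x)|=|\nabla_t\psi(x+s)-\nabla_t\psi(x)|\le\kappa s .$$
Sum over $t=0,s,\dots,(p-1)s$, where $p=\lfloor\eta/s\rfloor\ge\eta/(2s)$. The terms $\nabla_s\psi(x+t)$ telescope, so
$$p\,|\nabla_s\psi(x)|\le2\sup|\psi|+p\kappa s .$$
Hence $\psi$ is Lipschitz on $A'$.

On a smaller open interval $A''$, the quotients $\nabla_t\psi/t$ remain bounded in $F$ as $t\downarrow0$. A subsequence converges uniformly to some $h\in F$. Then $\psi'=h$ almost everywhere, and so everywhere on $A''$. This says that $(\partial+\theta)\varphi\in E$ on $A''$.

Setting $\theta_{k+1}=\theta$, we conclude that $\varphi$ agrees on $A''$ with an element of $E_{k+1}$. So, for some $\lambda$,
$$L(m)=\lambda\langle m,\varphi_{k+1}\rangle\qquad\text{for }m\in J(A'').$$
Under translation, both sides are multiplied by $e^{-\theta t}$, because $\varphi_{k+1}(\cdot+t)-e^{-\theta t}\varphi_{k+1}\in E$. By Lemma 2(c), the identity extends to all of $J$. Finally, $\lambda\neq0$ because $L(m_0)=1$. This proves alternative 3. ∎

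**Proof of Theorem 2.** We first express the verdicts in terms of $m=[x]-[y]$. Define the analytic function
$$\Lambda_m(\theta)=\sum_zm(z)\int_0^ze^{-\theta s}\,ds,$$
which equals $-\theta^{-1}\sum_zm(z)e^{-\theta z}$ for $\theta\ne0$. With $P=\sum_ie^{-\theta x_i}$ and $Q=\sum_ie^{-\theta y_i}$, we have
$$\Gamma(\theta)=\Lambda_m(\theta)\int_0^1\frac{ds}{sP+(1-s)Q}.$$
The last factor is positive and analytic, and $\Lambda_m^{(r_j)}(\theta_j)=\langle m,\varphi_j\rangle$. By Leibniz's rule and induction, the verdicts of $k$ initial finite entries all vanish exactly when $m\in J_k$. For such $m$, a finite next entry gives the verdict $\varepsilon_{k+1}\operatorname{sign}\langle m,\varphi_{k+1}\rangle$.

Let $m\ne0$. As $\theta\to+\infty$, the sign of $\Lambda_m$ is eventually opposite to that of the mass of the lowest atom. As $\theta\to-\infty$, it is eventually that of the mass of the highest atom. These are the leximin and leximax comparisons. It also follows that $\Lambda_m$ has finitely many real zeros, counted with multiplicity.

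*Statement 1 implies statement 2.* Apply Lemma 5 repeatedly, starting from $J_0=\mathcal M$. Under alternative 1, end the list. Under alternative 2, end it with the corresponding infinite entry and sign. Under alternative 3, record $(\theta_{k+1},\varepsilon)$ and continue with $J_{k+1}$.

If the process stops, the list determines the sign of every $m$. If it does not, then $\bigcap_kJ_k=\{0\}$, since $m\in J_k$ gives $\Lambda_m$ at least $k$ real zeros with multiplicity. The list again determines every sign. Since $\delta_1-\delta_0\succ0$, the list is non-empty and $\varepsilon_1=+1$.

*Statement 2 implies statement 1.* Each verdict is a weak order on the distributions of $U(\pi_s)$. So is their lexicographic combination, and A3, A7 and A8 hold. The first non-zero verdict depends only on $m$, which gives A2. A common shift of utilities leaves $\Gamma$ unchanged, which gives A5′. Equal-opportunity profiles are ranked by $U$, which gives A5 and R2. There are countably many verdicts and each is Borel, which gives R3. Lemma 1 gives A1.

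*Uniqueness.* Expected utility determines $u$ up to increasing affine transformations. Replacing $u$ by $au+b$ replaces $\Gamma(\theta)$ by $a\Gamma(a\theta)$. It therefore suffices to fix $u$ and show that the order on $J_k$ determines what follows $k$ given finite entries.

By Lemma 2(a), applied with $k+1$ functions, each possible $\varphi_{k+1}$ has non-zero integral against some element of $J_k(I)$. If the list ends, the order on $J_k$ is trivial. If the next entry is $+\infty$ or $-\infty$, all non-zero elements of $J_k(I)$ are respectively left-heavy or right-heavy, and their signs determine $\varepsilon_{k+1}$. If the next entry is finite, some element is flat. So these cases are mutually exclusive.

In the finite case, $L=\varepsilon_{k+1}\langle\cdot,\varphi_{k+1}\rangle$ is a non-zero, weakly increasing homomorphism on $J_k$. Any two such homomorphisms are positively proportional, since otherwise they would have opposite signs on some integer combination of two elements. Equation (7) then determines $\theta_{k+1}$, and the sign of $L$ determines $\varepsilon_{k+1}$.

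*Axiom A4.* An equalization either leaves utilities unchanged or has $m=2\delta_z-\delta_{z-t}-\delta_{z+t}$ with $t>0$. In the latter case,
$$\Lambda_m(\theta)=2e^{-\theta z}\,\frac{\cosh(\theta t)-1}{\theta}. \tag{8}$$
This function has the sign of $\theta$ and a positive derivative at $0$. If $\theta_1\ne0$, the first verdict is $\operatorname{sign}\theta_1$. If $\theta_1=0$, the first verdict is zero. The second, if there is one, is then $\varepsilon_2$ for $\theta_2\ge0$ and $-\varepsilon_2$ for $\theta_2<0$. This gives the stated conditions. ∎

**Proof of Property 1.** Let $n=|\mathcal S|$ and take a continuous $u$ with range $K$. For a utility vector $x$ with mean $\bar x$, let $e_j$ be the $j$-th elementary symmetric polynomial in the numbers $x_i-\bar x$. Rank profiles lexicographically by the $n-1$ criteria
$$\bar x,\quad e_2,\ \dots,\ e_{n-2},\quad e_{n-1}+\tfrac13|e_n| .$$
For $n=3$, only the first and last appear. Conditions A3, A5, A5′ and R1–R3 are immediate.

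Suppose two vectors share a coordinate and tie on all criteria but the last. Let $z$ be their common centered coordinate, so $|z|\le2$. Their polynomials $\prod_i(T+x_i-\bar x)$ differ by $(\Delta e_{n-1})T+\Delta e_n$, and this difference vanishes at $T=-z$. Hence $|\Delta e_n|\le2|\Delta e_{n-1}|$, and the last criterion ranks the vectors as $e_{n-1}$ does.

By Newton's identities, vectors sharing a coordinate are therefore ranked lexicographically by $(-1)^{j-1}\sum_ix_i^j$, for $j=1,\dots,n-1$. This is the rule generated by $n-1$ entries $(0,+1)$. Axioms A2 and A4 involve only such pairs, so they hold. Lemma 1 gives A1.

An aversion list that is infinite, or has an infinite entry, is indifferent only between permutations of a utility vector. For any other list, indifference classes are common zero sets of analytic functions. Now take an interior vector with distinct coordinates, one of which equals the mean. Near it, $(\bar x,e_2,\dots,e_n)$ are analytic coordinates, and its indifference class is a broken line with a corner at $e_n=0$. This set is infinite. It is also not an analytic zero set, since an analytic function vanishing on a segment vanishes on its prolongation. ∎

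**Proof of Property 2.** Take a continuous $u$ with range $K$. Using a Hamel basis, choose a non-zero additive function $a:\mathbb R\to\mathbb R$ with $a(1)=0$. Rank societies by $V_{0,u}$, and break ties by $-\sum_sq(s)e^{a(U(\pi_s))}$.

A common shift of utilities multiplies the second criterion by a positive constant, so A5′ holds. Additivity of $a$ and convexity of the exponential give A4. The remaining conditions other than R3 are immediate. The utility vectors $(0,0)$ and $(-t,t)$ are indifferent exactly when $a(t)=0$, which holds for some but not all $t\in(0,1]$. By (8), their ranking under an aversion list does not depend on $t$. ∎

**Proof of Property 3.** Let $u(y)=y$ and $\tilde u(y)=\ln y$. Rank societies by $V_{1,u}$, and break ties by $V_{1,\tilde u}$. Both criteria satisfy A2–A5, A5′, A7 and A8, and so does their lexicographic combination. Conditions R1 and R3 hold, and Lemma 1 gives A1.

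Equal-opportunity profiles are ranked lexicographically by $(U,\tilde U)$, whose range has non-empty interior in $\mathbb R^2$. No single expected utility represents this ranking, so the rule is not generated by an aversion list. ∎
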